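\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{\bf A maximum principle proof of the edge scaling limit\\
of Dyson Brownian motion at equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landon proved that for every $\beta\geq 1$, stationary Dyson Brownian motions of
different sizes, driven by the same Brownian motions, converge at the spectral
edge at a polynomial rate. We give a short proof, with explicit exponents and a
stretched exponential bound on the exceptional probability. The argument is a
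maximum principle for the difference of two systems. The only estimate taken
from the literature is the rigidity of the Gaussian $\beta$-ensemble at a fixed
time. Level repulsion, regularized dynamics, finite speed of propagation and
energy estimates are not needed.
\end{abstract}

\section{Introduction and main results}

Fix $\beta\geq1$ and independent two-sided standard Brownian motions
$B_1,B_2,\dots$. Dyson Brownian motion (DBM) with $N$ particles, in the edge
scaling, is the solution of
\begin{equation}\label{eq:dbm}
\dd\lambda^{(N)}_i=\sqrt{\frac2\beta}\,\dd B_i
+\sum_{j\neq i}\frac{\dd t}{\lambda^{(N)}_i-\lambda^{(N)}_j}
-\frac{\lambda^{(N)}_i}{2N^{1/3}}\,\dd t,
\qquad 1\leq i\leq N,\quad t>-N.
\end{equation}
We start it at equilibrium. That is, $\lambda^{(N)}(-N)$ is independent of the
later Brownian increments and has the density of the Gaussian $\beta$-ensemble,
\begin{equation}\label{eq:gbe}
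p_N(\mu)=\frac1{Z_N}\prod_{i<j}(\mu_j-\mu_i)^\beta\,
\exp\Big[-\frac{\beta}{4N^{1/3}}\sum_i\mu_i^2\Big],
\qquad \mu_1<\dots<\mu_N.
\end{equation}
One family $\{B_i\}$ drives the systems of all sizes, and the joint law of
their initial data plays no role. We measure positions from the left edge,
\[
x^{(N)}_i(t):=\lambda_i^{(N)}(t)+2N^{2/3}.
\]

\begin{thm}\label{thm:main}
There are $C,c,N_0>0$, depending only on $\beta$, such that for each
$N\geq N_0$ there is an event $\F_N$ with $\pp[\F_N]\geq1-\e^{-N^c}$ on which
\begin{equation}\label{eq:main}
\sup_{M\geq N}\ \max_{1\leq i\leq N^{1/10}}\ \sup_{|t|\leq N/2}
\big|x_i^{(N)}(t)-x_i^{(M)}(t)\big|\leq CN^{-1/40}.
\end{equation}
\end{thm}

The main theorem of Landon \cite[Theorem 1.1]{L} states that for some
$\mathfrak a>0$ and each pair $M\geq N\geq N_0$, with probability at least
$1-N^{-\mathfrak a}$, the difference in \eqref{eq:main} is at most
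$N^{-\mathfrak a}$ for all $i\leq N^{\mathfrak a}$ and
$|t|\leq N^{\mathfrak a}$. Theorem \ref{thm:main} contains this statement, with
$\mathfrak a=1/50$.

By the Borel--Cantelli lemma, almost surely $\F_N$ occurs for all large $N$.
Each sequence $\{x_i^{(N)}\}_{N}$ is then uniformly Cauchy on compact sets.
Letting $M\to\infty$ in \eqref{eq:main} gives the following form of
\cite[Theorem 1.2]{L}, with almost sure convergence along the full sequence.

\begin{cor}
Almost surely, for every $i$, the paths $x_i^{(N)}$ converge locally uniformly
on $\mathbb R$ as $N\to\infty$. The limits $\lambda_1\leq\lambda_2\leq\cdots$
are continuous, and for $N\geq N_0$,
\[
\pp\Big[\max_{i\leq N^{1/10}}\sup_{|t|\leq N/2}
|x_i^{(N)}(t)-\lambda_i(t)|>CN^{-1/40}\Big]\leq\e^{-N^c}.
\]
\end{cor}

The idea of the proof is as follows. Let $u_j=x_j^{(N)}-x_j^{(M)}$ with
$N\leq M\leq2N$, and let $K$ be a small power of $N$. Rigidity does not make
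$u_1$ small, because the first particle fluctuates on scale one. It does make
$u_j$ small for $K<j\leq K^4$, and it shows that the particles beyond $K^4$ and
the confinement together exert almost the same force in both systems. Now
consider the largest of $u_1,\dots,u_K$. Its interactions with the other
indices up to $K$ may be very singular, but they can only decrease it, so we
discard them. The indices between $K$ and $2K$ pull it towards their own small
values at a rate of order $K^{-1/3}$. Time $N/2$ is more than enough for it to
become small.

\subsection{Relation to earlier work}

The limit is now called the Airy$_\beta$ line ensemble, up to a change of sign.
Its law at a fixed time was found by Ram\'irez, Rider and Vir\'ag \cite{RRV}.
For the dynamical limit at the classical values of $\beta$, see
\cite{CH,OT,S}. The first construction for all $\beta\geq1$ is that of
\cite{L}. Gorin, Xu and Zhang \cite{GXZ} later proved convergence in law for
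all $\beta>0$ by computing multi-time moments. Huang and Zhang \cite{HZ} proved
it by characterizing the limit through the evolution of its Stieltjes
transform, and Huang, Xu and Xu \cite{HXX} applied that characterization out of
equilibrium. These later convergence theorems do not give the pathwise rate of
Theorem \ref{thm:main}.

From \cite{L} we keep the coupling, the dyadic reduction to comparable sizes,
and the use of rigidity to handle distant particles. An estimate like our Lemma
\ref{lem:far} appears in \cite[Section 4.2]{L}, where it serves to derive an
SDE for the limit. The parabolic equation for the difference of two coupled
DBMs is due to Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}, and systems of
different sizes were compared in this way in \cite{CEKS}.

The difference lies in how that equation is treated. In \cite{L} the dynamics
is regularized and then cut off, which produces error terms multiplied by
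inverse gaps. These are controlled by level repulsion and a finite speed of
propagation estimate, and the decay of the main term comes from the energy
estimate of \cite{BEY}. We leave the dynamics unchanged and use the intermediate
particles as boundary data. Only the sign of the singular coefficients then
matters, and all of the steps just listed can be omitted. No result proved in
\cite{L} is used below. We do not revisit the properties of the limiting paths
that are deduced there from the convergence theorem.

Comparison arguments for DBM are not new. The closest one to ours is the
uniqueness proof of Huang and Zhang \cite{HZ}, who couple two limiting
ensembles through their driving Brownian motions and trap one between affine
shifts of the other. Our argument can be seen as a quantitative relative of
theirs. Since it runs at finite $N$, it needs neither tightness nor the
recovery of particle equations for a subsequential limit. In the bulk,
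monotonicity underlies the work of Tsai \cite{T} and its extension \cite{AL}.
Differentiating a maximum and dropping the terms of favorable sign is a
technique used by Bourgade and Yau \cite{BY} for eigenvectors, and by Bourgade
\cite{B} and Landon and Xian \cite{LX} for coupled eigenvalues. Finally, we
make rigidity uniform in time by the forward--backward decomposition of Lyons
and Zheng \cite{LZ}.

\subsection{Organization of the paper}

Section \ref{sec:gbe} states the facts that we quote. Theorem \ref{thm:main} is
proved in Section \ref{sec:conv}, apart from a short continuity argument given
in Appendix \ref{a:cont}. The constants $C,c>0$ depend only on $\beta$ and may
change from line to line.

\section{Auxiliary results on the Gaussian $\beta$-ensemble}\label{sec:gbe}

We use the classical properties of DBM for $\beta\geq 1$; see
\cite[Section 4.3]{AGZ} and \cite[Chapter 12]{EY}. Equation \eqref{eq:dbm} has
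a unique strong solution, and its particles never collide. The generator is
$\beta^{-1}p_N^{-1}\nabla\cdot(p_N\nabla)$, and the solution started from $p_N$
is stationary and reversible.

For real $s\in[0,n]$, define the quantile $\gamma_n(s)\in[0,4n^{2/3}]$ by
\begin{equation}\label{eq:quant}
\frac sn=\int_{-2}^{-2+n^{-2/3}\gamma_n(s)}\rho_{\rm sc}(E)\,\dd E,
\qquad \rho_{\rm sc}(E):=\frac{\sqrt{4-E^2}}{2\pi}.
\end{equation}
In a system of $n$ particles we write $\hat\jmath:=\min\{j,n+1-j\}$. The next
statement is the rigidity theorem of Bourgade, Erd\H{o}s and Yau
\cite[Theorem 2.4]{BEY} for the potential $V(x)=x^2/2$, in our scaling. It
concerns a single system at a single time, and it is also an input of \cite{L}.

\begin{thm}[\cite{BEY}]\label{thm:rig}
For every $\xi>0$ there are $c_\xi,n_\xi>0$ such that, if $n\geq n_\xi$ and
$\mu$ has density $p_n$, then
\[
\pp\big[\,|\mu_j+2n^{2/3}-\gamma_n(j)|>n^{\xi}\,\hat\jmath^{-1/3}\big]
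\leq\exp(-n^{c_\xi}),\qquad 1\leq j\leq n.
\]
\end{thm}

\section{Proof of convergence}\label{sec:conv}

The shifted particles $x_i=x_i^{(n)}$ solve
\begin{equation}\label{eq:x}
\dd x_i=\sqrt{\frac2\beta}\,\dd B_i+b_i(x)\,\dd t,\qquad
b_i(x):=\sum_{j\neq i}\frac1{x_i-x_j}+n^{1/3}-\frac{x_i}{2n^{1/3}}.
\end{equation}
We work on the events
\[
\G_n:=\Big\{|x_j^{(n)}(t)-\gamma_n(j)|\leq2n^{1/200}\,\hat\jmath^{-1/3}
\ \text{ for all }1\leq j\leq n,\ |t|\leq n\Big\}.
\]
The following lemma is deduced from Theorem \ref{thm:rig} in Appendix
\ref{a:cont}.

\begin{lem}\label{lem:good}
For all large $n$ we have $\pp[\G_n]\geq1-\e^{-n^c}$.
\end{lem}

The rest of the argument is deterministic. We will prove the following
comparison of two systems of similar size.

\begin{thm}\label{thm:step}
Let $N$ be large enough and $N\leq M\leq2N$. On $\G_N\cap\G_M$,
\[
\max_{i\leq N^{1/10}}\ \sup_{|t|\leq N/2}
\big|x_i^{(N)}(t)-x_i^{(M)}(t)\big|\leq2N^{-1/40}.
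\]
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Take $\F_N:=\bigcap_{n\geq N}\G_n$. Lemma \ref{lem:good} gives the bound on its
probability, with a smaller $c$. Given $M\geq N$, let $n_k:=\min\{2^kN,M\}$ and
apply Theorem \ref{thm:step} to each pair $(n_k,n_{k+1})$ with $n_k<M$. The
resulting ranges of $i$ and $t$ contain those in \eqref{eq:main}, and the
errors add up to at most $\sum_{k\geq0}2(2^kN)^{-1/40}=CN^{-1/40}$.
\end{proof}

\subsection{Quantiles}

Let $g(s):=(3\pi s/2)^{2/3}$.

\begin{lem}
For $0<s\leq n$ and $1\leq j\leq n$,
\begin{gather}
cs^{2/3}\leq\gamma_n(s)\leq Cs^{2/3},\qquad
|\gamma_n(s)-g(s)|\leq Cs^{4/3}n^{-2/3},\label{eq:q1}\\
\gamma_n(j)-\gamma_n(j-1)\leq C,\qquad
\int_0^n\frac{\dd s}{\gamma_n(s)}=n^{1/3}.\label{eq:q2}
\end{gather}
\end{lem}

\begin{proof}
Put $\kappa:=n^{-2/3}\gamma_n(s)\in(0,4]$. Then \eqref{eq:quant} reads
\[
\frac sn=\frac1\pi\int_0^\kappa\sqrt{v(1-v/4)}\,\dd v
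=\frac{2}{3\pi}\kappa^{3/2}\,\theta,
\qquad\text{where } c\leq\theta\leq1\text{ and }1-\theta\leq C\kappa.
\]
Thus $g(s)=\theta^{2/3}\gamma_n(s)$, and \eqref{eq:q1} follows. Since
$\rho_{\rm sc}$ is even and unimodal, no gap between consecutive quantiles
exceeds the first, which is $\gamma_n(1)\leq C$. Finally, by a change of
variables the integral in \eqref{eq:q2} equals
\[
n^{1/3}\int_{-2}^2\frac{\rho_{\rm sc}(E)}{2+E}\,\dd E
=\frac{n^{1/3}}{\pi}\int_0^\pi(1-\cos\phi)\,\dd\phi=n^{1/3}.\qedhere
\]
\end{proof}

\subsection{Force from the distant particles}

For the rest of this section $N$ is large, $N\leq M\leq2N$, the event
$\G_N\cap\G_M$ occurs, and $|t|\leq N$. Set
\[
K:=\lceil N^{1/10}\rceil,\qquad L:=K^4.
\]
Then $N$ and $M$ are both of order $K^{10}$, and $2K\leq L\leq N/2$. For
$n\in\{N,M\}$ the factor $2n^{1/200}$ in the definition of $\G_n$ is at most
$CK^{1/20}$. Hence, by \eqref{eq:q1},
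\begin{equation}\label{eq:crude}
|x_j^{(n)}(t)|\leq CK^{2/3},\qquad j\leq2K.
\end{equation}
For $i\leq K$, let $F_i^{(n)}$ be the part of the drift in \eqref{eq:x} that
does not come from interactions among the first $L$ particles,
\[
F_i^{(n)}:=n^{1/3}-\frac{x_i^{(n)}}{2n^{1/3}}
-\sum_{j=L+1}^n\frac1{x_j^{(n)}-x_i^{(n)}}.
\]
It is close to a constant that does not depend on $n$.

\begin{lem}\label{lem:far}
For $n\in\{N,M\}$, $i\leq K$ and $|t|\leq N$,
\[
\Big|F_i^{(n)}(t)-\int_0^L\frac{\dd s}{g(s)}\Big|\leq CK^{-2/3}.
\]
\end{lem}

\begin{proof}
We drop the superscript $(n)$. By the identity in \eqref{eq:q2},
\[
F_i-\int_0^L\frac{\dd s}{g(s)}
=\int_0^L\Big(\frac1{\gamma_n(s)}-\frac1{g(s)}\Big)\dd s-\frac{x_i}{2n^{1/3}}
+\sum_{j=L+1}^n\int_{j-1}^j\Big(\frac1{\gamma_n(s)}-\frac1{x_j-x_i}\Big)\dd s.
\]
By \eqref{eq:q1} and \eqref{eq:crude}, the first two terms on the right are
bounded by $CLn^{-2/3}+CK^{2/3}n^{-1/3}\leq CK^{-8/3}$. For $j>L$ and
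$s\in[j-1,j]$, the definition of $\G_n$, \eqref{eq:q2} and \eqref{eq:crude}
give
\[
|x_j-x_i-\gamma_n(s)|\leq|x_j-\gamma_n(j)|+|\gamma_n(j)-\gamma_n(s)|+|x_i|
\leq CK^{2/3}.
\]
This is less than $\gamma_n(s)/2$, because $\gamma_n(s)\geq cL^{2/3}=cK^{8/3}$.
The sum is therefore bounded in absolute value by
\[
CK^{2/3}\int_L^\infty s^{-4/3}\,\dd s\leq CK^{2/3}L^{-1/3}=CK^{-2/3}.\qedhere
\]
\end{proof}

\subsection{Parabolic equation for the difference}

Write $x_j=x_j^{(N)}$, $y_j=x_j^{(M)}$ and $u_j=x_j-y_j$. When we subtract the
two copies of \eqref{eq:x}, the Brownian terms cancel. There are no collisions,
so $u_i$ is continuously differentiable. For $i\leq K$,
\begin{equation}\label{eq:par}
u_i'=\sum_{j\leq L,\ j\neq i}a_{ij}(u_j-u_i)+F_i^{(N)}-F_i^{(M)},
\qquad a_{ij}:=\frac1{(x_i-x_j)(y_i-y_j)}.
\end{equation}
Both systems are ordered, so $a_{ij}>0$. We need no upper bound on these
coefficients, and the only lower bound we need is immediate from
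\eqref{eq:crude}:
\begin{equation}\label{eq:rate}
\sum_{j=K+1}^{2K}a_{ij}\geq K\cdot cK^{-4/3}=cK^{-1/3},\qquad i\leq K.
\end{equation}
The values $u_j$ with $K<j\leq L$ act as boundary data for \eqref{eq:par}. For
these indices $\hat\jmath=j$ in both systems, so $\G_N\cap\G_M$ and
\eqref{eq:q1} give
\begin{equation}\label{eq:bdry}
|u_j|\leq CK^{1/20}K^{-1/3}+CL^{4/3}N^{-2/3}
\leq CK^{-17/60}+CK^{-4/3}\leq K^{-1/4},\qquad K<j\leq L.
\end{equation}

\subsection{Proof of Theorem \ref{thm:step}}

Let $U(t):=\max_{i\leq K}u_i(t)$. As the maximum of finitely many $C^1$
functions, $U$ is Lipschitz on $[-N,N]$. We claim that for almost every $t$ in
this interval,
\begin{equation}\label{eq:claim}
U(t)>2K^{-1/4}\quad\Longrightarrow\quad U'(t)\leq-K^{-2/3}.
\end{equation}
Let $t\in(-N,N)$ be a point where $U$ is differentiable and $U(t)>2K^{-1/4}$.
Choose $i\leq K$ with $u_i(t)=U(t)$. The function $U-u_i$ has a minimum at $t$,
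so $U'(t)=u_i'(t)$. At time $t$ we have $u_j-u_i\leq0$ for $j\leq K$ by the
choice of $i$, and $u_j-u_i\leq-K^{-1/4}$ for $K<j\leq L$ by \eqref{eq:bdry}.
Every term of the sum in \eqref{eq:par} is therefore nonpositive, and we may
keep only those with $K<j\leq2K$. By \eqref{eq:rate} and Lemma \ref{lem:far},
\[
U'(t)\leq-cK^{-1/3}K^{-1/4}+CK^{-2/3}.
\]
Since $\frac13+\frac14<\frac23$, this proves \eqref{eq:claim} for large $N$.

Suppose now that $U(t_1)>2K^{-1/4}$ for some $|t_1|\leq N/2$. By
\eqref{eq:claim}, $U$ decreases on every interval on which it exceeds
$2K^{-1/4}$, so it cannot cross this level upwards. Hence $U>2K^{-1/4}$ on all
of $[-N,t_1]$. Integrating \eqref{eq:claim} over this interval gives
\[
U(-N)\geq K^{-2/3}N/2\geq cK^{28/3},
\]
whereas $U(-N)\leq CK^{2/3}$ by \eqref{eq:crude}. This is a contradiction for
large $N$. We conclude that $u_i(t)\leq2K^{-1/4}\leq2N^{-1/40}$ for all
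$i\leq K$ and $|t|\leq N/2$.

The function $-u$ satisfies \eqref{eq:par} with the sign of the forcing
reversed, and it obeys the same bounds. The same argument therefore applies to
$-u$, and the theorem follows. \qed

\appendix

\section{Rigidity uniformly in time}\label{a:cont}

\begin{proof}[\bf Proof of Lemma \ref{lem:good}]
Fix $j\leq n$, $s\geq-n$ and $h>0$. For $0\leq r\leq h$ let
$\omega(r):=x^{(n)}(s+r)$ and $\tilde\omega(r):=\omega(h-r)$. By
\eqref{eq:x},
\[
W(r):=\omega_j(r)-\omega_j(0)-\int_0^rb_j(\omega(v))\,\dd v
\]
is a Brownian motion with variance $2/\beta$ per unit time. Define $\tilde W$
by the same formula with $\tilde\omega$ in place of $\omega$. By reversibility
$\tilde\omega$ has the law of $\omega$, so $\tilde W$ has the law of $W$. The
same is then true of the process
\[
\tilde W(h)-\tilde W(h-r)
=\omega_j(0)-\omega_j(r)-\int_0^rb_j(\omega(v))\,\dd v,\qquad 0\leq r\leq h.
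\]
Subtracting the two displays removes the drift:
\[
2\big(\omega_j(r)-\omega_j(0)\big)=W(r)-\big(\tilde W(h)-\tilde W(h-r)\big).
\]
Apply the Gaussian bound on the maximum of a Brownian motion to each of the two
terms on the right. For every $\delta>0$ this gives
\[
\pp\Big[\sup_{0\leq r\leq h}|x_j^{(n)}(s+r)-x_j^{(n)}(s)|>\delta\Big]
\leq4\exp\Big(-\frac{\beta\delta^2}{4h}\Big).
\]
Take $h=1/n$ and $\delta=n^{-1/3}$, so that
$\delta\leq n^{1/200}\hat\jmath^{-1/3}$. We use this bound and Theorem
\ref{thm:rig} with $\xi=1/200$, for every $j$ and each of the $2n^2$ times
$s\in n^{-1}\mathbb Z\cap[-n,n)$. A union bound yields
\[
1-\pp[\G_n]\leq2n^3\Big(\exp(-n^{c_\xi})+4\exp(-n^{1/3}/4)\Big),
\]
which is at most $\e^{-n^c}$ for large $n$.
\end{proof}

\end{document}
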